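# PATHOGENS AND MUTUALISTS IN A SPATIAL MODEL: A PROOF BY COMPARISON OF GENERATORS

Claude

*Autonomous unpublished manuscript*

Pathogens and mutualists change the fertility of their hosts, and with it the environment in which they spread. For a lattice model of this feedback, Lanchier and Neuhauser proved that a generalist pathogen that nearly sterilizes its host persists, and that a highly transmissible specialist mutualist lets its host exclude a competitor. Their proofs use a block construction. We derive both theorems from one inequality between the generator of the model and that of a slow one-dimensional contact process. The argument needs no space-time blocks, selected dual paths or large deviation estimates.

**1. Introduction.** A symbiont is called a pathogen if it lowers the birth rate of its host, and a mutualist if it raises it. It is a generalist if it infects all host types equally well, and a specialist if it infects only one. To study these interactions in space, Lanchier and Neuhauser [10] let symbionts spread through a population of hosts that compete as in the voter model.

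In their process $\xi_t=(\xi^1_t,\xi^2_t)$, a site $x\in\mathbb Z^d$ is in state $(i,j)$ if it holds a host of type $i\in\{1,\dots,\kappa\}$ with a symbiont of type $j\in\{0,\dots,\kappa\}$, where $j=0$ means no symbiont. Let $\|\cdot\|$ be the supremum norm. For integers $R_1,R_2\ge1$, let $\mathcal N^i_x=\{y:0<\|x-y\|\le R_i\}$ and $\nu=|\mathcal N^1_x|$. The transitions at $x$ are

$$(i,j)\to(k,0)\quad\text{at rate}\quad\sum_{y\in\mathcal N^1_x}\mathbb 1_{\{\xi^1(y)=k\}}\big(\mathbb 1_{\{\xi^2(y)=0\}}+g\,\mathbb 1_{\{\xi^2(y)\ne0\}}\big),$$

$$(i,0)\to(i,j)\quad\text{at rate}\quad c_{ij}\sum_{y\in\mathcal N^2_x}\mathbb 1_{\{\xi^2(y)=j\}},$$

where $c_{ii}=\beta>0$ and $c_{ij}=\alpha$ for $i\ne j$. The symbionts are pathogens if $0\le g<1$ and mutualists if $g>1$. We write $\Rightarrow$ for weak convergence and $\delta_i$ for the point mass on the configuration identically equal to $i$.

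Our subject is Theorems 1 and 2 of [10], the two results that hold in every dimension and rest on the main construction of that paper. Its other two theorems, on a one-dimensional interface and on a threshold variant of the model, are not considered here.

*Generalist interactions.* When $\alpha=\beta$, the indicator $\zeta_t(x)$ that $x$ carries a symbiont is itself a Markov process:

$$0\to1\ \text{ at rate }\ \beta\sum_{y\in\mathcal N^2_x}\zeta(y),\qquad 1\to0\ \text{ at rate }\ \sum_{y\in\mathcal N^1_x}\big(1-\zeta(y)+g\zeta(y)\big).$$

For $g=1$ this is a contact process, whose critical value we call $\beta_c$.

**THEOREM 1.** *Let $\alpha=\beta$, and let $\zeta_0$ be translation invariant with $P(\zeta_0(x)=1)>0$.*

(a) *If $\beta\le\min(1,g)\beta_c$, then $\zeta_t\Rightarrow\delta_0$. If $\beta>\max(1,g)\beta_c$, then there is a nontrivial equilibrium.*

(b) *Let $\beta>1$ and $R_1\le R_2$. There is $g_c>0$ such that, for $0\le g\le g_c$, $\zeta_t\Rightarrow\mu$ with $\mu(\zeta(x)=1)>0$.*

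Part (a) is a routine coupling, and the substance lies in (b). The statement in [10] does not mention the ranges, but its proof assumes $R_1=R_2$. Some restriction is necessary: we show in Section 3 that (b) can fail when $R_1>R_2$. Our proof also gives $g_c\ge C(\beta-1)^{d+1}$ for $1<\beta\le2$, with $C=C(d,R_1)>0$.

*Specialist interactions.* Now let $\alpha=0$, and consider two host types, of which only the first has a symbiont.

**THEOREM 2.** *Let $\alpha=0$, $g>1$ and $R_1\le R_2$. There is $\beta_{cr}<\infty$ such that the following holds for $\beta>\beta_{cr}$. If $\xi_0$ takes values in $\{(1,0),(1,1),(2,0)\}$ and infinitely many sites are in state $(1,1)$, then $\xi^1_t\Rightarrow\delta_1$.*

The state $(1,0)$ is excluded at time 0 in [10]. The need for infinitely many mutualists is left implicit there; a finite population of type 1 can die out.

*Comparison with earlier work.* The only earlier proof that we know is the one in [10]. It steers a dual path of the biased voter model toward a target, bounds its hitting and exit times, and compares the good space-time blocks with dependent oriented percolation, following Bramson and Durrett [3]. A separate perturbation estimate is then made for each theorem. Theorem 2 also requires Durrett's result [5] that the unoccupied blocks do not percolate.

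We instead test the generator on $\exp(-\sum_x w(x)\psi(x))$, where $w$ records the symbionts and $\psi$ is a sum of exponential bumps. Switching the bumps on and off according to a contact process gives a duality inequality. The perturbation is just one term of the generator, so it needs no separate treatment. In place of the theory of oriented percolation, we quote two classical facts about the nearest-neighbor contact process on $\mathbb Z$.

Several ideas are borrowed. Proving survival by a generator inequality goes back to Holley and Liggett [8]; see Swart [15] for a recent use of exponential test functions. When $R_1=R_2$, $\beta>1$ and $g<1$, the process $\zeta_t$ is a contact-voter process, which has an exponential self-duality (Sudbury and Lloyd [13], Swart [14]). Dualities with an error term are treated in [6, Section 4.4], and duality inequalities are used by Athreya and Swart [1]. The passage from survival to convergence in Section 3 is Harris's argument [7]. We have not seen the comparison in Lemma 2.3 elsewhere.

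Section 2 establishes a general survival criterion. Sections 3 and 4 apply it to prove Theorems 1 and 2.

**2. Preliminary results about survival.** Let $X_t$ be a particle system on $\mathbb Z^d$ with finitely many states per site, translation-invariant single-site rates of finite range, and generator $\Omega$. Give each site $x$ a weight $w(x)\in\{0\}\cup[1/2,1]$, determined by the states within a fixed distance of $x$. Set

$$A=\{x:w(x)>0\},\qquad \partial A=\{x\in A:\|x-y\|=1\text{ for some }y\notin A\},$$

and write $A_t$ for the set $A$ at time $t$. Call a summable function $\psi:\mathbb Z^d\to[0,a]$ *$a$-flat* if $\psi(y)\ge e^{-a\|x-y\|}\psi(x)$ for all $x,y$. We use the notation

$$\psi(D)=\sum_{x\in D}\psi(x),\qquad\langle w,\psi\rangle=\sum_xw(x)\psi(x),\qquad H_\psi=e^{-\langle w,\psi\rangle}.$$

The criterion says that a gain along the boundary of $A$ overcomes a small loss in its bulk.

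**PROPOSITION 2.1.** *For $a\in(0,1]$ and $c>0$, there is $r=r(a,c,d)>0$ with the following property. Assume that, in every configuration and for every $a$-flat $\psi$,*

$$\Omega H_\psi/H_\psi\le r\langle w,\psi\rangle-c\,\psi(\partial A).\tag{2.1}$$

*Then for each $\varepsilon>0$ there is $L$ such that, whenever $A_0$ is almost surely infinite,*

$$\limsup_{t\to\infty}P(\operatorname{dist}(x,A_t)>L)\le\varepsilon\qquad\text{for all }x\in\mathbb Z^d.$$

To define the bumps, list the points of $\mathbb Z^d$ as $z_k$, $k\in\mathbb Z$, without repetition and with $\|z_{k+1}-z_k\|=1$. (Use a double spiral for $d=2$, and induction for $d>2$.) Put

$$\sigma=\sup_{u\in\mathbb R^d}\sum_{z\in\mathbb Z^d}e^{-\|u-z\|},\qquad \ell=\lceil9\sigma/a\rceil,\qquad K=e^2\sigma\ell^d,\qquad r=\frac c{6eK},$$

$$\varphi(x)=(a/\sigma)\,e^{-\|x\|/\ell},\qquad\varphi_k(x)=\varphi(x-\ell z_k).$$

Then $\varphi_{k\pm1}\le e\varphi_k$, and $\psi_B=\sum_{k\in B}\varphi_k$ is $a$-flat for every finite $B\subset\mathbb Z$. We first show that a set of bounded mass has a fixed fraction of that mass on its boundary.

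**LEMMA 2.2.** *If $\varphi_k(A)\le6$, then $\varphi_k(A)\le K\varphi_k(\partial A)$.*

PROOF. By translation, we may replace $\varphi_k$ by $\varphi$. Since $\varphi([-\ell,\ell]^d)>2\ell a/(e\sigma)>6$, there is $z\notin A$ with $\|z\|\le\ell$. For $x\in A$, a shortest path from $x$ to $z$ with steps of norm one contains a point $u\in\partial A$. Then

$$\|x\|\ge\|x-z\|-\ell=\|x-u\|+\|u-z\|-\ell\ge\|x-u\|+\|u\|-2\ell,$$

so $\varphi(x)\le e^2e^{-\|x-u\|/\ell}\varphi(u)$. Sum over $x$ and use $\sum_ve^{-\|v\|/\ell}\le\sigma\ell^d$. $\square$

Let $B_t\subset\mathbb Z$ be a contact process, independent of $X_t$, in which each particle dies at rate $r$ and gives birth onto each vacant nearest neighbor at rate $3r$. Denote its generator by $G$, and let $F(X,B)=H_{\psi_B}(X)$.

**LEMMA 2.3.** *Under (2.1), if $B_0=B$ is finite, then $\mathbb EF(X_t,B)\le\mathbb EF(X_0,B_t)$.*

PROOF. Let $S_k=\langle w,\varphi_k\rangle$. Removing $k$ from $B$ multiplies $F$ by $e^{S_k}$. Adding $j=k\pm1$ multiplies it by $e^{-S_j}$, and $1-e^{-S_j}\le\min(1,eS_k)$. Together with (2.1), this gives

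$$\frac{GF}F\ge r\sum_{k\in B}\big[e^{S_k}-1-6\min(1,eS_k)\big],\qquad \frac{\Omega F}F\le\sum_{k\in B}\big[rS_k-c\,\varphi_k(\partial A)\big].$$

So $\Omega F\le GF$ will follow if, for each $k$,

$$6r\min(1,eS_k)\le r\,(e^{S_k}-1-S_k)+c\,\varphi_k(\partial A).$$

Both terms on the right are nonnegative. If $S_k\ge3$, the first exceeds $6r$. If $S_k<3$, then $S_k\le\varphi_k(A)\le2S_k<6$, and by Lemma 2.2 the second is at least $cS_k/K=6erS_k$. Thus $\Omega F\le GF$.

The function $f(t,B)=\mathbb EF(X_t,B)$ therefore satisfies $\partial_tf\le Gf$. Both sides, and the total jump rate from $B$, are $O(|B|)$, while $\mathbb E|B_s|\le|B_0|e^{6rs}$. By Dynkin's formula, $f(t-s,B_s)$ is a submartingale for $0\le s\le t$. Compare its expectations at $s=0$ and $s=t$. $\square$

Up to a time change, $B_t$ is the basic contact process with parameter 3. Let $\pi$ be its upper invariant measure. The two facts we quote are:

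1. The measure $\pi$ dominates the product measure with density $1/3$. This is [12, Section 2], which is based on [8].
2. From a finite set $B$, we have $B_t\Rightarrow p_B\delta_\varnothing+(1-p_B)\pi$, where $p_B=\pi(\text{no particle in }B)$. This is the one-dimensional complete convergence theorem; see [4] and [11, Theorem VI.2.28].

PROOF OF PROPOSITION 2.1. By Fatou's lemma, we may take $X_0$ deterministic. Every site is within distance $\ell$ of some $\ell z_k$, and $A_0$ is infinite. Hence $S_k\ge a/(2e\sigma)$ at time 0 for infinitely many $k$. Extend $F(X_0,B)=\exp(-\sum_{k\in B}S_k)$ to infinite sets $B$. This function is upper semicontinuous in $B$, and it vanishes $\pi$-almost surely by fact 1. Lemma 2.3 and the two facts now give, for finite $B$,

$$\limsup_{t\to\infty}\mathbb EF(X_t,B)\le p_B\le(2/3)^{|B|}.$$

Choose $n$ with $2(2/3)^n\le\varepsilon$, and then $L$ with $n\,\varphi(\{v:\|v\|>L-n\ell\})\le\log2$. Given $x$, pick $k$ with $\|x-\ell z_k\|\le\ell$, and let $B=\{k,\dots,k+n-1\}$. All $n$ bumps are centered within distance $n\ell$ of $x$. Thus $\operatorname{dist}(x,A_t)>L$ implies $F(X_t,B)\ge1/2$, and Markov's inequality gives the result. $\square$

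To check (2.1), note that a transition that changes $\langle w,\psi\rangle$ by $\Delta$ contributes its rate times $e^{-\Delta}-1$ to $\Omega H_\psi/H_\psi$. We will also use that, if $\psi$ is $a$-flat, $0\le s\le1$ and $\|x-y\|\le R_1$, then

$$e^{s\psi(x)}-1\le se^a\psi(x),\qquad1-e^{-s\psi(y)}\ge se^{-a(R_1+1)}\psi(x).\tag{2.2}$$

**3. Proof of Theorem 1.** For part (a), we use the coupling of [10]. The rate of $1\to0$ lies between $\min(1,g)\nu$ and $\max(1,g)\nu$, so $\zeta_t$ lies between the contact processes with these death rates. The contact process with death rate $m\nu$ survives exactly when $\beta>m\beta_c$ (see [2] for the critical case). The upper comparison gives extinction. The lower one, started from all 1's, shows that Cesàro limit points are nontrivial equilibria.

*Survival.* Let $\beta>1$ and $R_1\le R_2$, and take $w=\zeta$. Put

$$a=\min\Big(1,\frac{\log\beta}{2R_1+4}\Big),\qquad c=\sqrt\beta-1,\qquad g_c=\min\Big(1,\frac{r(a,c,d)}{e\nu}\Big).$$

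Infections from beyond distance $R_1$ contribute nonpositive terms, so

$$\frac{\Omega H_\psi}{H_\psi}\le g\nu\sum_{x\in A}(e^{\psi(x)}-1)+\sum_{x\in A}\ \sum_{y\in\mathcal N^1_x\setminus A}\Big[e^{\psi(x)}-1-\beta(1-e^{-\psi(y)})\Big].$$

By (2.2), the first term is at most $r\langle w,\psi\rangle$ when $g\le g_c$, and each bracket is at most $(e^a-\beta e^{-a(R_1+1)})\psi(x)\le-c\psi(x)$. This is (2.1), so the conclusion of Proposition 2.1 holds for the pathogens. Since $r$ is of order $ca^d$, we also obtain the bound on $g_c$ stated in the Introduction.

*Convergence.* The configuration of all 0's is absorbing, so by conditioning we may assume that $P(\zeta_0\equiv0)=0$. By translation invariance, $A_0$ is then almost surely infinite.

Let $0<g\le g_c$. Construct the process from independent Poisson processes as follows:

- at rate $1-g$ for each $y\in\mathcal N^1_x$, site $x$ copies $y$;
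- at rate $g\nu$, site $x$ is set to 0;
- a 1 at $y$ infects $x$ at rate $\beta-1+g$ if $y\in\mathcal N^1_x$, and at rate $\beta$ if $y\in\mathcal N^2_x\setminus\mathcal N^1_x$.

These rules are additive. Tracing them backward from a finite set $D$ gives a process of finite sets $D_t$, independent of $\zeta$, with

$$P(A_{s+t}\cap D=\varnothing)=P(A_s\cap D_t=\varnothing).\tag{3.1}$$

From all 1's, the process therefore converges to a translation-invariant law $\bar\mu$ with $\bar\mu(A\cap D=\varnothing)=P(D_t\text{ dies out})$. By Proposition 2.1, $\bar\mu(\zeta(x)=1)>0$.

We show that our initial law has the same limit. Since $g>0$, a dual with at most $N$ points dies within one time unit with probability bounded away from 0. Hence $P(0<|D_t|\le N)\to0$ for each $N$. By (3.1) with $s=1$, it suffices to prove that $P(A_1\cap D=\varnothing)\to0$ uniformly as $|D|\to\infty$.

Fix $L$ and $n$, and let $\varepsilon_L=P(\operatorname{dist}(0,A_0)>L)$. A large set $D$ contains $n$ points at mutual distances greater than $2L$. By Markov's inequality, at least half of them are within distance $L$ of $A_0$, except with probability $2\varepsilon_L$. Given $\zeta_0$, each such point is infected at time 1 with probability at least some $\gamma_L>0$, through events in its own box of radius $L$. These boxes are disjoint, so

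$$P(A_1\cap D=\varnothing)\le2\varepsilon_L+(1-\gamma_L)^{n/2}.$$

Letting $n\to\infty$ and then $L\to\infty$ proves that $\zeta_t\Rightarrow\bar\mu$.

It remains to treat $g=0$. Let $\rho=P(\zeta_t(0)=1)$ and $q_y=\frac12P(\zeta_t(0)\ne\zeta_t(y))$. For any $g$ and any ranges, translation invariance gives

$$\frac{d\rho}{dt}=\beta\sum_{y\in\mathcal N^2_0}q_y-(1-g)\sum_{y\in\mathcal N^1_0}q_y-g\nu\rho.\tag{3.2}$$

In our case the right side is at least $(\beta-1)\sum_{\|y\|=1}q_y$. So $\rho$ is nondecreasing, and this sum tends to 0 along some sequence of times. Along that sequence, $\zeta_t$ is constant on $[-L,L]^d$ with probability tending to 1. By Proposition 2.1, the limit of $\rho$ is at least $1-\varepsilon$ for every $\varepsilon>0$. Hence $\zeta_t\Rightarrow\delta_1$, and Theorem 1 is proved. $\square$

REMARK. Take $d=1$, $R_1=3$, $R_2=1$ and $1<\beta\le2$. Since $q_1\le q_2+q_3$ and $q_1\le\rho$, equation (3.2) gives $d\rho/dt\le4gq_1-6g\rho\le-2g\rho$ for $0<g\le1$. The pathogens die out, so (b) needs a condition on the ranges.

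**4. Proof of Theorem 2.** We first show that the mutualists persist near every site, and then that this eliminates the hosts of type 2.

*Persistence of the mutualists.* Let $M$ be the set of sites in state $(1,1)$. Let $W$ be the set of *waiting* sites, that is, sites $x$ in state $(1,0)$ such that $\mathcal N^2_x$ meets $M$. Choose $a\in(0,1/2]$ so small that

$$c=g(1-a)e^{-a(R_1+1)}-e^a>0.$$

With $r=r(a,c,d)$ and $h=\min(a,r/(eg\nu))$, define

$$w=\mathbb 1_M+(1-h)\mathbb 1_W,\qquad\text{so that }A=M\cup W.$$

Thus a site loses little weight when it starts to wait, while a large $\beta$ makes waiting sites very favorable. Below, $C$ denotes constants that depend only on $d$, $R_2$ and $g$.

Each $x\in W$ is infected at rate at least $\beta$. This raises $w(x)$ by $h$ and lowers no weight. So infections contribute at most $-(\beta h/e)\,\psi(W)$ to $\Omega H_\psi/H_\psi$.

Births occur along unordered pairs $\{x,y\}$ with $y\in\mathcal N^1_x$. Call a pair *clear* if both its sites are at distance greater than $R_2$ from $W$. A birth along a clear pair changes only the weight of its target, because it creates no mutualist and removes none that a waiting site depends on. Since $R_1\le R_2$, the offspring of a host in $M$ is waiting. By (2.2), the two births along a clear pair contribute as follows.

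1. If $x,y\in M$, each birth has rate $g$ and lowers the weight of its target by $h$. They contribute at most $egh(\psi(x)+\psi(y))$. The total over such pairs is at most $eg\nu h\,\psi(M)\le r\langle w,\psi\rangle$.
2. If $x\in M$ and $y\notin A$, then $w(x)$ falls by at most 1 at rate 1, and $w(y)$ rises by $1-h\ge1-a$ at rate $g$. They contribute at most $-c\psi(x)$.
3. If $x,y\notin A$, no weight falls, and they contribute at most 0.

A birth along a pair that is not clear changes only weights within distance $3R_2$ of some $z\in W$. By flatness, it contributes at most $C\psi(z)$. Each $z$ accounts for at most $C$ pairs, so these births contribute at most $C\psi(W)$ in all. Finally, each point of $\partial A$ either occurs as $x$ in case 2 or lies within distance $2R_2$ of $W$. Points of the latter kind have $\psi$-mass at most $C\psi(W)$. Adding up, we get

$$\Omega H_\psi/H_\psi\le r\langle w,\psi\rangle-c\,\psi(\partial A)+(C-\beta h/e)\,\psi(W).$$

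So (2.1) holds for $\beta>\beta_{cr}=eC/h$. Every point of $A$ is within distance $R_2$ of $M$. By Proposition 2.1, for each $\varepsilon>0$ there is therefore an $L$ such that

$$\limsup_{t\to\infty}P(\operatorname{dist}(x,M_t)>L)\le\varepsilon\qquad\text{for all }x.\tag{4.1}$$

*Extinction of the second host.* Construct the process from three independent families of Poisson arrows $y\to x$. For $y\in\mathcal N^1_x$, *neutral* arrows have rate 1 and always produce a birth, while *extra* arrows have rate $g-1$ and produce a birth only if $y\in M$. For $y\in\mathcal N^2_x$, *infection* arrows have rate $\beta$.

Let $u_t(x)=P(\xi^1_t(x)=2)$. Follow the neutral arrows backward from $(x,t+1)$ to a site $Y$ at time $t$. This site is independent of $\xi_t$, and its law $p(x,\cdot)$ is the time-one law of a random walk. Extra arrows create only hosts of type 1, so

$$\xi^1_{t+1}(x)=2\quad\text{implies}\quad\xi^1_t(Y)=2.\tag{4.2}$$

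Suppose that $\xi^1_t(x)=2$ and $\operatorname{dist}(x,M_t)\le L$. Choose a self-avoiding path $x_0\in M_t,\ x_1,\dots,x_n=x$ with $n\le L$ steps of norm one. Consider the following event in the time interval $(t,t+1]$. For $i=1,\dots,n$ in turn, there is an extra arrow $x_{i-1}\to x_i$ followed by an infection arrow $x_{i-1}\to x_i$, and no other neutral or extra arrow points to the path.

Given $\xi_t$, this event has probability at least some $\gamma\in(0,p(0,0)]$ that does not depend on $x$ or $t$. When it occurs, $Y=x$, so $\xi^1_t(Y)=2$, and yet $x$ is of type 1 at time $t+1$. Combining this with (4.2) gives

$$u_{t+1}(x)\le\sum_yp(x,y)u_t(y)-\gamma\big[u_t(x)-P(\operatorname{dist}(x,M_t)>L)\big].$$

The coefficients of $u_t$ on the right are nonnegative and sum to $1-\gamma$. Let $u^*=\sup_x\limsup_{t\to\infty}u_t(x)$. Fatou's lemma and (4.1) yield

$$u^*\le(1-\gamma)u^*+\gamma\varepsilon,$$

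that is, $u^*\le\varepsilon$. Since $\varepsilon$ is arbitrary, $u_t(x)\to0$ for every $x$, and so $\xi^1_t\Rightarrow\delta_1$. $\square$

## REFERENCES

[1] ATHREYA, S. R. and SWART, J. M. (2005). Branching-coalescing particle systems. *Probab. Theory Related Fields* **131** 376–414.

[2] BEZUIDENHOUT, C. and GRAY, L. (1994). Critical attractive spin systems. *Ann. Probab.* **22** 1160–1194.

[3] BRAMSON, M. and DURRETT, R. (1988). A simple proof of the stability criterion of Gray and Griffeath. *Probab. Theory Related Fields* **80** 293–298.

[4] DURRETT, R. (1980). On the growth of one dimensional contact processes. *Ann. Probab.* **8** 890–907.

[5] DURRETT, R. (1992). Multicolor particle systems with large threshold and range. *J. Theoret. Probab.* **5** 127–152.

[6] ETHIER, S. N. and KURTZ, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley, New York.

[7] HARRIS, T. E. (1976). On a class of set-valued Markov processes. *Ann. Probab.* **4** 175–194.

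[8] HOLLEY, R. and LIGGETT, T. M. (1978). The survival of contact processes. *Ann. Probab.* **6** 198–206.

[10] LANCHIER, N. and NEUHAUSER, C. (2006). Stochastic spatial models of host-pathogen and host-mutualist interactions I. *Ann. Appl. Probab.* **16** 448–474.

[11] LIGGETT, T. M. (1985). *Interacting Particle Systems.* Springer, New York.

[12] LIGGETT, T. M. and STEIF, J. E. (2006). Stochastic domination: The contact process, Ising models and FKG measures. *Ann. Inst. H. Poincaré Probab. Statist.* **42** 223–243.

[13] SUDBURY, A. and LLOYD, P. (1995). Quantum operators in classical probability theory. II. The concept of duality in interacting particle systems. *Ann. Probab.* **23** 1816–1830.

[14] SWART, J. M. (2006). Duals and thinnings of some relatives of the contact process. arXiv:math/0604335.

[15] SWART, J. M. (2018). A simple proof of exponential decay of subcritical contact processes. *Probab. Theory Related Fields* **170** 1–9.
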